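\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assum}[thm]{Assumption}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\dd}{{\rm d}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{An integral test for Lane--Emden inequalities\\
driven by non-local $p$-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the inequality
${\mathcal L}u\geq u^q$ on $\R^d$ to have a nontrivial nonnegative solution,
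where ${\mathcal L}$ is a non-local $p$-Laplacian whose kernel is measurable
and comparable to an arbitrary $p$-L\'evy density.
The condition is an integral test of Chung--Fuchs type.
It requires no scaling or regularity of the kernel, and it decides the critical case.
We also treat degenerate kernels that are dominated by the fractional one
and whose tails have the same order at all points.
For these we find when the Serrin exponent is sharp,
and which critical exponents are compatible with a given heavy tail.
This answers questions of Kim and Lee.
\end{abstract}

\section{Introduction}

In this paper, we determine when the Lane--Emden inequality
\begin{equation}\label{eq:LE}
{\mathcal L}u\geq u^q \quad \text{in $\R^d$}
\end{equation}
has a nontrivial nonnegative solution.
Here $q>0$, $1<p<\infty$, and
$${\mathcal L}u(x)=\int_{\R^d}|u(x)-u(y)|^{p-2}(u(x)-u(y))\,J(x,\dd y)$$
is the non-local $p$-Laplacian of a symmetric kernel $J$.
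We say that \eqref{eq:LE} is {\it solvable} if such a solution exists.

For the local $p$-Laplacian with $p<d$,
solvability is equivalent to $q>d(p-1)/(d-p)$ (see \cite{MP01,SZ02}).
For the fractional kernel $|x-y|^{-d-\alpha}$ with $0<\alpha<p\wedge d$,
it is equivalent to
$$q>q_S:=\frac{d(p-1)}{d-\alpha}.$$
This is due to Felmer--Quaas \cite{FQ11} for $p=2$.
For general $p$ it is due to Del Pezzo--Quaas \cite{DQ23}
and to Liu \cite{L25}, who settled the case $q=q_S$.
Finite sums of such operators are treated in \cite{DPQ26,Sum26}.
For all these operators, a radial power function provides a solution
above the critical exponent.

Less is known for other kernels.
After the linear results of Birindelli--Du--Galise \cite{BDG24} and Kim--Lee \cite{KL26a},
it was proved by Kim--Lee \cite[Theorem 1.1]{KL26b} that
\eqref{eq:LE} is not solvable for $q\leq q_S$ whenever
\begin{equation}\label{eq:KL}
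J(x,\dd y)=K(x,y)\,\dd y, \quad 0\leq K(x,y)=K(y,x)\leq \Lambda|x-y|^{-d-\alpha}.
\end{equation}
In \cite[Remark 1.2]{KL26b} they ask for which kernels $q_S$ is sharp,
and how the optimal range of $q$ depends on the decay of $K$.
They also expect finite range and exponentially tempered kernels
to have the exponent of the local $p$-Laplacian.
The difficulty is that a general kernel comes with no Harnack inequality,
no pointwise estimate of a fundamental solution, and no explicit candidate for $u$.

On manifolds and graphs, nonexistence follows from integral conditions on the volume of balls;
see Grigor'yan--Sun--Verbitsky \cite{GSV20}, Gu--Hao--Huang--Sun \cite{GHHS26a,GHHS26b}
and Cheng \cite{C26}.
For the Laplacian these conditions are exact under volume doubling
and the Poincar\'e inequality.
For a jump kernel, however, Euclidean balls may be the wrong sets to measure
(Example \ref{exam:tube}).

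Our main result (Theorem \ref{thm:test}) replaces balls by sublevel sets in frequency space.
Suppose that $J(x,x+\dd z)$ is comparable, uniformly in $x$, to a symmetric measure $\nu(\dd z)$
which integrates $1\wedge|z|^p$ and is not purely singular. Put
\begin{equation}\label{eq:psi}
\psi(\xi)=\int_{\R^d}|1-e^{i\langle\xi,z\rangle}|^p\,\nu(\dd z), \quad
V(\lambda)=\left|\{\xi\in\R^d : |\xi|\leq 1,\ \psi(\xi)\leq\lambda\}\right|.
\end{equation}
Then \eqref{eq:LE} is solvable if and only if
\begin{equation}\label{eq:test}
\int_0^1\frac{V(\lambda)^{\theta-1}}{\lambda^{\theta+1}}\,\dd\lambda<\infty,
\quad\text{where}\quad \theta=\frac{q}{p-1}.
\end{equation}
Thus a Fourier test in the style of Chung--Fuchs \cite{CF51} decides the problem,
although ${\mathcal L}$ need be neither linear nor translation invariant.
The test confirms the expectation of Kim and Lee (Corollary \ref{cor:radial}).
It also shows that the critical exponent itself may belong to the solvable range
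(Example \ref{exam:log}).

We next answer the two questions of Kim and Lee for the kernels \eqref{eq:KL}
whose tails $\int_{|x-y|>r}K(x,y)\,\dd y$ have the same order at all points $x$.
No comparison with a translation invariant kernel is needed here.
The exponent $q_S$ is sharp exactly when the tail is $r^{-\alpha+o(1)}$
(Corollary \ref{cor:sharp}).
If the tail is $r^{-\beta+o(1)}$ with $\alpha<\beta<p$,
then the possible critical exponents fill an explicit interval (Corollary \ref{cor:range}).
When the order of the tail varies with $x$,
we obtain only a necessary condition and a sufficient condition.
Solutions are taken in the local energy space of the kernel;
Remark \ref{rem:class} compares this with the class used in \cite{KL26b}.

The proofs rest on two criteria for general kernels.
For nonexistence (Theorem \ref{thm:non}), we show that a solution forces a potential to lie in $L^q$.
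This idea is used in \cite{GSV20,GHHS26a,GHHS26b}.
We then pair the potential with cutoff functions, one level at a time.
For existence (Theorem \ref{thm:ex}), we combine truncation estimates as in \cite{BBGGPV95}
with a Faber--Krahn inequality in the sense of \cite{G94}.
The main point is that the two criteria coincide when $J$ is comparable to $\nu$.
This follows from Lemma \ref{lem:FK}.
Its proof uses Lieb's averaging over intersections of translates \cite{Li83},
together with the relation between additive energy and large Fourier coefficients
familiar from additive combinatorics (see \cite{TV06}).

The paper is arranged as follows.
Section \ref{sect:pre} introduces weak solutions and potentials.
Section \ref{sect:main} contains the criteria, the integral test and its applications.
Section \ref{sect:lem} gives the proof of Lemma \ref{lem:FK}.
The appendix shows that \eqref{eq:LE} is never solvable for $q\leq p-1$.

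\section{Preliminaries}\label{sect:pre}

We write $|A|$ for Lebesgue measure and $p'=p/(p-1)$.
The letters $c$ and $C$ denote positive constants which may change from line to line,
and $f\asymp g$ means $cg\leq f\leq Cg$.

\subsection{Energy and weak solutions}

Let $J(x,\dd y)$ be a nonnegative kernel on $\R^d$ with $J(x,\{x\})=0$, and let
$$H(r)=\esssup_{x\in\R^d}\int_{\R^d}\left(1\wedge\frac{|x-y|^p}{r^p}\right)J(x,\dd y), \quad r\geq1.$$
The following assumption is in force throughout.
\begin{assum}\label{assum:basic}
The measure $J(\dd x\,\dd y)=J(x,\dd y)\,\dd x$ is symmetric,
$H(1)<\infty$, and $H(r)\to0$ as $r\to\infty$.
\end{assum}
The conditions on $H$ hold whenever $J(x,x+\dd z)$ is dominated by a fixed measure
which integrates $1\wedge|z|^p$.
By symmetry, $J$ charges neither $N\times\R^d$ nor $\R^d\times N$ if $|N|=0$.
Hence the quantities below depend only on Lebesgue classes of functions.

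Whenever the integral converges absolutely, we set
\begin{equation}\label{eq:form}
\begin{split}
\E(u,\phi)&=\frac12\iint|u(x)-u(y)|^{p-2}(u(x)-u(y))(\phi(x)-\phi(y))\,J(\dd x\,\dd y)\\
&=\iint_{\{u(x)>u(y)\}}(u(x)-u(y))^{p-1}(\phi(x)-\phi(y))\,J(\dd x\,\dd y).
\end{split}
\end{equation}
Let $\E(\phi)=\E(\phi,\phi)$ and $\Gamma(\phi)(x)=\int|\phi(x)-\phi(y)|^p\,J(x,\dd y)$.
By symmetry,
\begin{equation}\label{eq:two}
\int|\phi(x)|^pJ(x,\{\phi=0\})\,\dd x\leq\E(\phi)\leq\int_{\{\phi\ne0\}}\Gamma(\phi)\,\dd x.
\end{equation}
Since $t\mapsto|t|^{p-2}t$ is increasing, a comparison of the integrands gives
\begin{equation}\label{eq:mono}
\E(w_1,\phi)\geq\E(w_2,\phi)
\quad\text{if $\phi$ is a nondecreasing function of $w_1-w_2$.}
\end{equation}

Let $\F$ be the closure of $C_0^\infty(\R^d)$ in the Banach space
$\{w\in L^p(\R^d) : \E(w)<\infty\}$ with norm $(\|w\|_p^p+\E(w))^{1/p}$.
It is reflexive, being isomorphic to a closed subspace of $L^p(\dd x)\times L^p(J)$.
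Thus the a.e.\ limit of a bounded sequence in $\F$ belongs to $\F$.
By approximation, $\F$ therefore contains the compactly supported Lipschitz functions.
For the same reason it contains $\Phi(w_1,w_2)$
whenever $w_1,w_2\in\F$ and $\Phi$ is Lipschitz with $\Phi(0,0)=0$.
We write $u\in\F_{\rm loc}$ if $u$ agrees on each ball with an element of $\F$.
We write $\T$ for the set of bounded, nonnegative and compactly supported elements of $\F$.

A {\it solution} of \eqref{eq:LE} is a nonnegative function
$u\in\F_{\rm loc}\cap L^q_{\rm loc}(\R^d)$ such that
\begin{equation}\label{eq:tail}
\int_U\int_{|x-y|>1}u(y)^{p-1}\,J(x,\dd y)\,\dd x<\infty \quad\text{for every ball $U$,}
\end{equation}
and such that for every nonnegative $\phi\in C_0^\infty(\R^d)$,
\begin{equation}\label{eq:weak}
\E(u,\phi)\geq\int u^q\phi\,\dd x.
\end{equation}

\begin{lem}\label{lem:testfn}
If $u$ is a solution, then \eqref{eq:weak} holds for every $\phi\in\T$.
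\end{lem}

\begin{proof}
Take $\varphi_n\in C_0^\infty(\R^d)$ converging to $\phi$ in $\F$ and a.e.
Take smooth, nonnegative, $1$-Lipschitz functions $\Phi_n$ converging uniformly
to $t\mapsto(t\vee0)\wedge\|\phi\|_\infty$,
and a nonnegative $\chi\in C_0^\infty(\R^d)$ equal to $1$ on the support of $\phi$.
The functions $\phi_n=\chi\Phi_n(\varphi_n)$ are admissible in \eqref{eq:weak}.
They are bounded in $\F$ and in $L^\infty$, vanish outside a fixed ball,
and converge to $\phi$ a.e.
In particular, their increments converge weakly in $L^p(J)$.

On $\{|x-y|\leq1\}$ we may replace $u$ by an element of $\F$ in \eqref{eq:form},
so this part of $\E(u,\phi_n)$ converges.
The part on $\{|x-y|>1\}$ converges by \eqref{eq:tail} and dominated convergence.
The right hand side of \eqref{eq:weak} converges because $u\in L^q_{\rm loc}$.
\end{proof}

\subsection{Potentials}

Let $U$ be a ball or $\R^d$, and let $\F_U=\{w\in\F : w=0 \text{ a.e.\ outside $U$}\}$.
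For $\varepsilon>0$ and a nonnegative $h\in L^1\cap L^\infty$, the functional
$p^{-1}(\E(w)+\varepsilon\|w\|_p^p)-\int hw\,\dd x$
is continuous, strictly convex and coercive on $\F_U$.
Its minimizer $w=G^U_\varepsilon h$ is characterized by
\begin{equation}\label{eq:EL}
\E(w,\phi)+\varepsilon\int|w|^{p-2}w\phi\,\dd x=\int h\phi\,\dd x, \quad \phi\in\F_U.
\end{equation}
We have $G^U_\varepsilon(ah)=a^{1/(p-1)}G^U_\varepsilon h$ for $a>0$.
We omit $U$ when $U=\R^d$.

\begin{lem}\label{lem:pot}
The function $w=G^U_\varepsilon h$ is nonnegative,
nondecreasing in $h$ and nonincreasing in $\varepsilon$.
For every $t>0$,
\begin{equation}\label{eq:level}
\iint_{\{w(y)<w(x)\leq t\}}(w(x)-w(y))^p\,J(\dd x\,\dd y)
+\varepsilon t^p|\{w>t\}|\leq t\|h\|_1.
\end{equation}
\end{lem}

\begin{proof}
The choice $\phi=w\wedge0$ in \eqref{eq:EL} shows that $w\geq0$.
The choice $\phi=w\wedge t$ gives \eqref{eq:level}.
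Let $w_i=G^U_{\varepsilon_i}h_i$ with $h_1\leq h_2$ and $\varepsilon_1\geq\varepsilon_2$,
and take $\phi=(w_1-w_2)_+$ in both equations.
By \eqref{eq:mono} we get
$\int(\varepsilon_1w_1^{p-1}-\varepsilon_2w_2^{p-1})\phi\,\dd x\leq0$, and so $\phi=0$.
\end{proof}

\section{Solvability}\label{sect:main}

We first prove a criterion for nonexistence and a criterion for existence.
We then show that they match for kernels comparable to a translation invariant one.

\subsection{Setting}

By Theorem \ref{thm:sub}, \eqref{eq:LE} is not solvable for $q\leq p-1$.
Unless stated otherwise, we assume that $q>p-1$, and we put
$$\theta=\frac{q}{p-1}>1, \quad \gamma=q-p+1=(p-1)(\theta-1)>0.$$
For $\lambda>0$ and a bounded Borel set $B$ with $|B|>0$, define
\begin{align*}
v_B(\lambda)&=\inf\left\{|\{\phi>0\}| : \phi\in\T,\ \phi\geq1\text{ on }B,\
\|\Gamma(\phi)\|_\infty\leq\lambda\right\},\\
v_*(\lambda)&=\inf\left\{|\{\phi\ne0\}| : \phi\in\F\setminus\{0\},\
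\E(\phi)\leq\lambda\|\phi\|_p^p\right\}.
\end{align*}
Both functions are nonincreasing, and $v_B\geq|B|$.
The function $\chi_r(x)=(2-|x|/r)_+\wedge1$ satisfies $\Gamma(\chi_r)\leq H(r)$.
Hence for all large $r$,
\begin{equation}\label{eq:ball}
v_B(\lambda)\leq Cr^d \quad\text{if $\lambda\geq H(r)$.}
\end{equation}
In particular, $v_B$ is finite.

Let $v$ be a positive nonincreasing function on some interval $(0,\lambda_0]$.
We write $I(v)<\infty$ if
$$\int_0^{\lambda_0}v(\lambda)^{1-\theta}\lambda^{-1-\theta}\,\dd\lambda<\infty,$$
and $I(v)=\infty$ otherwise.
By monotonicity, $I(v)<\infty$ is equivalent to
$\sum_{k\geq0}v(\lambda_k)^{1-\theta}\lambda_k^{-\theta}<\infty$ with $\lambda_k=2^{-k}\lambda_0$.
The condition does not depend on $\lambda_0$,
and it is unchanged if $v(\lambda)$ is replaced by $av(b\lambda)$ with $a,b>0$.
For $\sigma>0$,
\begin{equation}\label{eq:power}
I(\lambda^{-\sigma})<\infty \iff \sigma>1 \ \text{ and } \ \theta>\frac{\sigma}{\sigma-1}.
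\end{equation}

\subsection{Nonexistence}

The aim of this subsection is the following criterion.
\begin{thm}\label{thm:non}
If $I(v_B)=\infty$, then every solution of \eqref{eq:LE} vanishes a.e.\ on $B$.
\end{thm}

We begin by bounding a potential in $L^q$.
\begin{prop}\label{prop:Lq}
Let $u$ be a solution and let $\rho=(u\wedge1)^q\one_B$.
There exists $C=C(p,q)$ such that for every ball $U$ and every $\varepsilon>0$,
the function $g=G^U_\varepsilon\rho$ satisfies
$$g\leq u \quad\text{and}\quad \int g^q\,\dd x\leq C\|\rho\|_1.$$
\end{prop}

\begin{proof}
For $M\geq1$ and $n\geq1$, let $\phi=1\wedge n(Mg-u)_+$.
This function is unchanged if $u$ is replaced by
a nonnegative element of $\F$ which equals $u$ on $U$.
Hence $\phi\in\T\cap\F_U$.
By Lemma \ref{lem:testfn}, \eqref{eq:mono} and \eqref{eq:EL},
\begin{equation}\label{eq:compare}
\int u^q\phi\,\dd x\leq\E(u,\phi)\leq\E(Mg,\phi)
=M^{p-1}\int(\rho-\varepsilon g^{p-1})\phi\,\dd x.
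\end{equation}
Take $M=1$. Since $\rho\leq u^q$, we find $\int g^{p-1}\phi\,\dd x=0$.
As $g>0$ wherever $\phi>0$, this means that $g\leq u$.

For general $M$, letting $n\to\infty$ in \eqref{eq:compare} gives
$\int_{\{u<Mg\}}u^q\,\dd x\leq M^{p-1}\|\rho\|_1$.
Therefore
$$\int g^q\,\dd x=\sum_{j\geq0}\int_{\{2^jg\leq u<2^{j+1}g\}}g^q\,\dd x
\leq\sum_{j\geq0}2^{-jq}2^{(j+1)(p-1)}\|\rho\|_1,$$
and the series converges because $q>p-1$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{thm:non}}]
Suppose that a solution $u$ does not vanish a.e.\ on $B$.
Let $\rho$ be as in Proposition \ref{prop:Lq}, so that $m=\|\rho\|_1>0$.
In this proof, constants depend only on $p$, $q$ and $m$.

Fix $n\geq1$. For $0\leq k\leq n$, let $\lambda_k=2^{-k}$.
Choose $\phi_k$ admissible in the definition of $v_B(\lambda_k)$ with
$v_k:=|\{\phi_k>0\}|\leq2v_B(\lambda_k)$.
Choose a ball $U$ containing the supports of these functions,
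and $\varepsilon>0$ such that $\varepsilon\int u^{p-1}\phi_k\,\dd x\leq m/2$ for all $k\leq n$.
Let $g=G^U_\varepsilon\rho$ and $\mu(t)=|\{g>t\}|$.
Since $g\leq u$, \eqref{eq:EL} yields $\E(g,\phi_k)\geq m/2$.

For $\tau>0$, we split the second integral in \eqref{eq:form} according to whether
$g(x)\leq\tau$ or $2^j\tau<g(x)\leq2^{j+1}\tau$ with $j\geq0$.
On the first piece, the $J$-integral of $|\phi_k(x)-\phi_k(y)|^p$
is at most $\E(\phi_k)\leq\lambda_kv_k$, by \eqref{eq:two}.
On the piece with index $j$, it is at most $\lambda_k\mu(2^j\tau)$.
H\"older's inequality and \eqref{eq:level} now give
$$\frac m2\leq(\tau m)^{1/p'}(\lambda_kv_k)^{1/p}
+\sum_{j\geq0}(2^{j+1}\tau m)^{1/p'}\left(\lambda_k\mu(2^j\tau)\right)^{1/p}.$$
Let $\tau=\tau_k$ be the largest element of $2^{\Z}$ with $\lambda_kv_k\tau_k^{p-1}\leq4^{-p}m$.
Then the first term on the right is at most $m/4$, and so
$$\sum_{j\geq0}\left(\lambda_k(2^j\tau_k)^{p-1}\mu(2^j\tau_k)\right)^{1/p}\geq\frac{m^{1/p}}8.$$
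We compare this with the convergent series $\sum_j2^{-j\gamma/(2p)}$.
It follows that there is $j_k\geq0$ for which $t_k=2^{j_k}\tau_k$ satisfies
\begin{equation}\label{eq:select}
2^k\leq C2^{j_k\gamma/2}\,t_k^{p-1}\mu(t_k).
\end{equation}
On the other hand, the maximality of $\tau_k$ implies
\begin{equation}\label{eq:term}
v_k^{1-\theta}\lambda_k^{-\theta}=2^k(\lambda_kv_k)^{1-\theta}
\leq C2^k\tau_k^\gamma=C2^k2^{-j_k\gamma}t_k^\gamma.
\end{equation}

We group the indices $k$ by the value $(j,t)$ of $(j_k,t_k)$.
In each group, the sum of the numbers $2^k$ is at most twice the largest one,
to which \eqref{eq:select} applies.
By \eqref{eq:term} and Proposition \ref{prop:Lq},
$$\sum_{k=0}^nv_B(\lambda_k)^{1-\theta}\lambda_k^{-\theta}
\leq C\sum_{j\geq0}2^{-j\gamma/2}\sum_{t\in2^{\Z}}t^q\mu(t)
\leq C\int g^q\,\dd x\leq C.$$
The bound does not depend on $n$. Hence $I(v_B)<\infty$.
\end{proof}

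For $\beta>0$ and $D\in\R$, we set
$$q_\beta(D)=\begin{cases}(p-1)D/(D-\beta), & D>\beta,\\ \infty, & D\leq\beta.\end{cases}$$

\begin{cor}\label{cor:H}
If $\liminf_{r\to\infty}r^\beta H(r)<\infty$ for some $\beta>0$,
then \eqref{eq:LE} is not solvable for any $q\leq q_\beta(d)$.
\end{cor}

\begin{proof}
Take $r_n\to\infty$ with $H(r_n)\leq\ell_n:=Cr_n^{-\beta}$.
For every $B$ and all large $n$, \eqref{eq:ball} gives
$$\int_{\ell_n}^{2\ell_n}v_B(\lambda)^{1-\theta}\lambda^{-1-\theta}\,\dd\lambda
\geq cr_n^{\beta\theta-d(\theta-1)}\geq c.$$
Thus $I(v_B)=\infty$, and Theorem \ref{thm:non} applies.
\end{proof}

\subsection{Existence}

We now require that the jumps from a point cannot all land in a set of small measure.
\begin{assum}\label{assum:nd}
There exists $\kappa>0$ such that for every Borel set $A$ with $|A|\leq\kappa$,
we have $J(x,A^c)\geq\kappa$ for a.e.\ $x$.
\end{assum}

The first inequality in \eqref{eq:two} shows that for $a,b>0$,
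\begin{equation}\label{eq:escape}
\inf_{|A|\leq a}\essinf_{x}J(x,A^c)\geq b
\quad\Longrightarrow\quad v_*(\lambda)\geq a \ \text{ for $\lambda<b$.}
\end{equation}
In particular, $v_*$ is positive on $(0,\kappa)$ under Assumption \ref{assum:nd}.

\begin{thm}\label{thm:ex}
If Assumption {\rm \ref{assum:nd}} holds and $I(v_*)<\infty$,
then \eqref{eq:LE} has a nontrivial solution $u\in L^q\cap L^\infty$ with $\E(u)<\infty$.
\end{thm}

The solution is obtained by iteration from the next estimate,
in which $\|h\|_*=\|h\|_1\vee\|h\|_\infty$.

\begin{prop}\label{prop:bound}
Under the assumptions of Theorem {\rm \ref{thm:ex}}, there exists $C_*>0$ such that
for every $\varepsilon>0$ and every nonnegative $h\in L^1\cap L^\infty$,
$$\|(G_\varepsilon h)^q\|_*\leq C_*\|h\|_*^\theta.$$
\end{prop}

\begin{proof}
By homogeneity we may assume that $\|h\|_*=1$.
Constants in this proof do not depend on $h$ or $\varepsilon$.
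Let $w=G_\varepsilon h$ and $\mu(t)=|\{w>t\}|$.
The letters $t$ and $\tau$ denote elements of $2^{\Z}$. Put
$$S(\tau)=\sum_{t\leq\tau}t^q\mu(t).$$
This sum is finite, because $\mu(t)\leq\varepsilon^{-1}t^{1-p}$ by \eqref{eq:level}.

Call $t$ {\it good} if $\mu(2t)\geq2^{-q-1}\mu(t)>0$.
The quantity $(2t)^q\mu(2t)$ is always at most $2^qt^q\mu(t)$.
If $t$ is not good, then it is at most $t^q\mu(t)/2$.
Summing over $t\leq\tau$ and using $S(\tau)\leq S(2\tau)$, we obtain
\begin{equation}\label{eq:good}
S(\tau)\leq2^{q+1}\sum_{t\leq\tau,\ t\ {\rm good}}t^q\mu(t).
\end{equation}

Let $t$ be good and let $\phi=(w-t)_+\wedge t$.
Then $\E(\phi)\leq\E(w,\phi)\leq t$ by \eqref{eq:EL}, while $\|\phi\|_p^p\geq t^p\mu(2t)$.
Hence, with $\ell(t)=2^{q+1}/(t^{p-1}\mu(t))$,
$$\E(\phi)\leq\ell(t)\|\phi\|_p^p \quad\text{and}\quad t^q\mu(t)=\frac{2^{q+1}t^\gamma}{\ell(t)}.$$
Let $\lambda_k=2^{-k-1}\kappa$ for $k\geq0$.
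The good levels $t\leq\tau$ with $\ell(t)>\lambda_0$
contribute at most $C\tau^\gamma$ to \eqref{eq:good}.
If $\lambda_{k+1}<\ell(t)\leq\lambda_k$, then $\mu(t)\geq v_*(\lambda_k)$ by the definition of $v_*$,
and so $t^{p-1}\leq C/(\lambda_kv_*(\lambda_k))$.
Summing a geometric series, we see that these levels contribute at most
$C\lambda_k^{-1}(\lambda_kv_*(\lambda_k))^{1-\theta}$.
This is summable in $k$, since $I(v_*)<\infty$. Therefore
\begin{equation}\label{eq:S}
S(\tau)\leq C(1+\tau^\gamma), \quad \tau\in2^{\Z}.
\end{equation}

As $\gamma<q$, \eqref{eq:S} provides $\tau_0$, independent of $h$ and $\varepsilon$,
such that $\mu(\tau_0)\leq\kappa$.
Define $M>\tau_0$ by $\kappa(M-\tau_0)^{p-1}=2$, and let $\phi=(w-M)_+\in\F\cap L^1$.
The integrand of $\E(w,\phi)$ is nonnegative.
Keeping only the pairs with $w(x)>M$ and $w(y)\leq\tau_0$,
we get from \eqref{eq:EL} and Assumption \ref{assum:nd}
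$$\int\phi\,\dd x\geq\E(w,\phi)
\geq(M-\tau_0)^{p-1}\int\phi(x)J(x,\{w\leq\tau_0\})\,\dd x\geq2\int\phi\,\dd x.$$
Thus $w\leq M$. Together with \eqref{eq:S}, this also gives $\|w\|_q\leq C$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{thm:ex}}]
Choose $\delta>0$ with $C_*\delta^\theta\leq\delta/2$, and $\rho\geq0$ with $\|\rho\|_*=\delta/2$.
Define
$$u_0=0, \quad u_n=G_{1/n}(u_{n-1}^q+\rho) \quad (n\geq1).$$
By induction, Proposition \ref{prop:bound} gives $\|u_n^q\|_*\leq\delta/2$,
and Lemma \ref{lem:pot} gives $u_{n-1}\leq u_n$.
Let $u\in L^q\cap L^\infty$ be the limit.

Taking $\phi=u_n$ in \eqref{eq:EL}, we find $\E(u_n)\leq\delta\|u\|_\infty$.
Hence $\E(u)<\infty$ by Fatou's lemma.
Moreover, $\chi u_n$ is bounded in $\F$ for each $\chi\in C_0^\infty(\R^d)$,
so that $u\in\F_{\rm loc}$.
Condition \eqref{eq:tail} holds because $u$ is bounded.
The functions $|u_n(x)-u_n(y)|^{p-2}(u_n(x)-u_n(y))$
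are bounded in $L^{p'}(J)$ and converge $J$-a.e., hence weakly.
We may thus pass to the limit in \eqref{eq:EL} and obtain
$$\E(u,\phi)=\int(u^q+\rho)\phi\,\dd x, \quad \phi\in C_0^\infty(\R^d).$$
So $u$ is a solution, and it is nontrivial because $\rho\ne0$.
\end{proof}

\begin{rem}\label{rem:Lip}\rm
If in addition $J(x,x+\dd z)$ does not depend on $x$,
then the solution can be taken to be Lipschitz continuous.
Indeed, let $e_0(x)=e^{-(p-1)|x|}$ and $a^{-1}=\int e^{-(p-1+q)|z|}\,\dd z$.
Take $\rho$ to be a multiple of $e_0$, and put $u_n=G_{1/n}h_n$ with $h_n=ae_0*u_{n-1}^q+\rho$.
The proof above applies with $C_*$ replaced by $a\|e_0\|_1C_*$,
and the limit satisfies ${\mathcal L}u=ae_0*u^q+\rho$.
We have $h_n(\cdot+z)\leq e^{(p-1)|z|}h_n$.
Since $G_{1/n}$ is monotone and homogeneous and commutes with translations,
it follows that $u(\cdot+z)\leq e^{|z|}u$ for every $z$.
Hence the bounded function $u$ is Lipschitz continuous, and $ae_0*u^q\geq u^q$.
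\end{rem}

\subsection{The integral test}

Let $\nu$ be a symmetric Borel measure on $\R^d\setminus\{0\}$
with $\int(1\wedge|z|^p)\,\nu(\dd z)<\infty$,
and define $\psi$ and $V$ by \eqref{eq:psi}.
As $\psi$ is continuous and $\psi(0)=0$, we have $V>0$.
We consider the following two conditions,
each required for some $C_0>0$, a.e.\ $x$ and all Borel sets $A$:
\begin{align}
J(x,x+A)&\leq C_0\,\nu(A),\label{eq:upper}\\
J(x,x+A)&\geq C_0^{-1}\nu(A).\label{eq:lower}
\end{align}
We call $\nu$ {\it nonsingular} if its absolutely continuous part is not zero.

\begin{thm}\label{thm:test}
Let $q>0$.
\begin{enumerate}
\item[{\rm (1)}] If \eqref{eq:upper} holds and \eqref{eq:LE} is solvable,
then \eqref{eq:test} holds.
\item[{\rm (2)}] If $\nu$ is nonsingular and \eqref{eq:lower} and \eqref{eq:test} hold,
then \eqref{eq:LE} has a nontrivial solution $u\in L^q\cap L^\infty$ with $\E(u)<\infty$.
\end{enumerate}
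In particular, if $\nu$ is nonsingular and both \eqref{eq:upper} and \eqref{eq:lower} hold,
then \eqref{eq:test} is necessary and sufficient for solvability.
\end{thm}

We record two consequences of nonsingularity.
There is a bounded set $E$ with $|E|>0$ and $\nu(\dd z)\geq c\one_E(z)\,\dd z$.
Hence for some $\kappa_0>0$,
\begin{equation}\label{eq:nu-nd}
\nu(A^c)\geq\kappa_0 \quad\text{whenever $|A|\leq\kappa_0$.}
\end{equation}
Moreover, for some $\kappa_1>0$,
\begin{equation}\label{eq:psi-low}
\psi(\xi)\geq\kappa_1(1\wedge|\xi|^p), \quad \xi\in\R^d.
\end{equation}
Near the origin, this follows from $|1-e^{it}|\geq|t|/2$ for $|t|\leq1$.
Away from the origin, we use
$\int_E|1-e^{i\langle\xi,z\rangle}|^2\,\dd z\leq C\psi(\xi)^{1/p}$.
The left hand side is continuous, is positive for $\xi\ne0$,
and tends to $2|E|$ as $|\xi|\to\infty$.

The function $V$ need not be doubling.
We therefore compare $v_*$ with the regularization
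$$V_N(\lambda)=\sup_{M\geq1}M^{-N}V(M\lambda), \quad N\geq1.$$

\begin{lem}\label{lem:FK}
Suppose that $\nu$ is nonsingular and \eqref{eq:lower} holds.
Then for every $N\geq1$ there exists $c>0$ such that
$v_*(\lambda)\geq c/V_N(\lambda)$ for all small $\lambda>0$.
\end{lem}

This lemma is proved in Section \ref{sect:lem}. We first deduce the theorem from it.

\begin{proof}[Proof of Theorem {\rm \ref{thm:test}}]
If $\theta\leq1$, then \eqref{eq:test} fails because $V$ is bounded,
and \eqref{eq:LE} is not solvable by Theorem \ref{thm:sub}.
So let $\theta>1$. Then \eqref{eq:test} means that $I(1/V)<\infty$.

(1) Let $B$ be a ball of radius $1$ with center $x_0$.
Let $\Omega=\{|\xi|\leq1,\ \psi(\xi)\leq\lambda\}$, and put
$$f(x)=\frac1{|\Omega|}\int_\Omega e^{i\langle\xi,x-x_0\rangle}\,\dd\xi.$$
Since $\Omega=-\Omega$, the function $f$ is real.
It is Lipschitz continuous, vanishes at infinity, and satisfies $f\geq\cos1>1/2$ on $B$.
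By Plancherel's theorem, $\|f\|_2^2=(2\pi)^d/V(\lambda)$.
By \eqref{eq:upper} and Jensen's inequality,
$$\Gamma(f)\leq\frac{C_0}{|\Omega|}\int_\Omega\psi(\xi)\,\dd\xi\leq C_0\lambda.$$
Using the cutoff $(4f-1)_+\in\T$ and Chebyshev's inequality, we get
$$v_B(4^pC_0\lambda)\leq16(2\pi)^d/V(\lambda).$$
If \eqref{eq:test} fails, then $I(v_B)=\infty$ for every such $B$,
and all solutions vanish by Theorem \ref{thm:non}.

(2) Assumption \ref{assum:nd} follows from \eqref{eq:lower} and \eqref{eq:nu-nd}.
Fix $N>\theta/(\theta-1)$.
Since $V_N(\lambda)\leq\sup_{j\geq0}2^{-jN}V(2^{j+1}\lambda)$, we have
$$\int_0^\infty\frac{V_N(\lambda)^{\theta-1}}{\lambda^{\theta+1}}\,\dd\lambda
\leq\sum_{j\geq0}2^{-jN(\theta-1)}2^{(j+1)\theta}
\int_0^\infty\frac{V(\lambda)^{\theta-1}}{\lambda^{\theta+1}}\,\dd\lambda<\infty.$$
Thus $I(v_*)<\infty$ by Lemma \ref{lem:FK}, and Theorem \ref{thm:ex} applies.
\end{proof}

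\subsection{Applications}

In this subsection, $q>0$ is arbitrary.

\subsubsection{Explicit forms of the test}

We assume here that $\nu$ is nonsingular and that both \eqref{eq:upper} and \eqref{eq:lower} hold.

\begin{cor}\label{cor:radial}
\begin{enumerate}
\item[{\rm (1)}] If $\int|z|^p\,\nu(\dd z)<\infty$,
then \eqref{eq:LE} is solvable if and only if $d>p$ and $q>d(p-1)/(d-p)$.
\item[{\rm (2)}] If $d\geq2$ and $\nu$ is rotationally invariant,
then \eqref{eq:LE} is solvable if and only if
\begin{equation}\label{eq:radial}
\int_1^\infty\frac{r^{d-1}}{(r^dH(r))^{q/(p-1)}}\,\dd r<\infty.
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
Both conditions fail for $\theta\leq1$, so let $\theta>1$.

(1) By \eqref{eq:psi-low}, $\psi(\xi)\asymp|\xi|^p$ for $|\xi|\leq1$.
Thus $V(\lambda)\asymp\lambda^{d/p}$ for $\lambda\leq1$, and \eqref{eq:power} applies.

(2) The mean of $|1-e^{it\omega_1}|^p$ over $\omega$ in the unit sphere
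is comparable to $1\wedge|t|^p$.
The lower bound is proved as in \eqref{eq:psi-low},
because the law of $\omega_1$ has a density when $d\geq2$.
Hence $\psi(\xi)\asymp H(1/|\xi|)$ for $0<|\xi|\leq1$,
and we may replace $\psi(\xi)$ by $H(1/|\xi|)$ in the test.
The sublevel sets are then balls, so that
$$V(\lambda)^{\theta-1}=c\int_1^\infty r^{-d(\theta-1)-1}\one_{\{H(r)\leq\lambda\}}\,\dd r.$$
Integration against $\lambda^{-\theta-1}\,\dd\lambda$ over $(0,\infty)$
gives a multiple of the integral in \eqref{eq:radial}.
\end{proof}

Assertion (1) covers the kernels $|z|^{-d-\alpha}\one_{\{|z|<R\}}$ and $|z|^{-d-\alpha}e^{-\mu|z|}$,
as expected in \cite[Remark 1.2]{KL26b}.
It also covers their multiples by symmetric measurable coefficients
bounded between two positive constants.

\begin{exam}\label{exam:log}\rm
Let $d\geq2$, $0<\beta<p\wedge d$, $b\in\R$ and
$\nu(\dd z)=|z|^{-d-\beta}(\log(2+|z|))^b\,\dd z$.
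Then $H(r)\asymp r^{-\beta}(\log(2+r))^b$.
By \eqref{eq:radial}, the critical exponent is $q_\beta(d)$.
At $q=q_\beta(d)$, \eqref{eq:LE} is solvable if and only if $b>1-\beta/d$.
\end{exam}

\begin{exam}\label{exam:tube}\rm
Let $d\geq2$ and $0<\beta<p$. Write $z=(z_1,z')$, and let
$$\nu(\dd z)=(1+|z_1|)^{-1-\beta}\one_{\{|z'|\leq1\}}\,\dd z.$$
Then $\psi(\xi)\asymp|\xi_1|^\beta+|\xi'|^p$ for $|\xi|\leq1$.
The upper bound follows from the subadditivity of $\psi^{1/p}$.
The lower bound follows from \eqref{eq:psi-low} and from $\psi(2\xi_1,0)\leq2^p\psi(\xi)$,
which holds because $\psi$ is even in $\xi'$.
Hence $V(\lambda)\asymp\lambda^\sigma$ with $\sigma=1/\beta+(d-1)/p$,
and the solvable range is given by \eqref{eq:power}.
The density $(1+|z|)^{-d-\beta}$ has a comparable function $H$,
but it gives the larger value $\sigma=d/\beta$.
\end{exam}

\subsubsection{Sharpness of the Serrin exponent}

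In the rest of this section we assume only \eqref{eq:KL}, with $0<\alpha<p$.
Then $H(r)\leq Cr^{-\alpha}$. Let
$$T_-(r)=\essinf_x\int_{|x-y|>r}K(x,y)\,\dd y, \quad
T_+(r)=\esssup_x\int_{|x-y|>r}K(x,y)\,\dd y,$$
so that $T_-(r)\leq T_+(r)\leq Cr^{-\alpha}$.
Terms $o(1)$ refer to the limit $r\to\infty$.

\begin{lem}\label{lem:tail}
If $\beta\geq\alpha$ and $T_-(r)\geq r^{-\beta+o(1)}$,
then \eqref{eq:LE} is solvable for every $q>q_\beta(d+\alpha-\beta)$.
\end{lem}

\begin{proof}
Let $D=d+\alpha-\beta$. We may assume that $D>\beta$.
We argue in the spirit of \cite[Lemma 6.1]{DPV12}.
Let $\eta>0$ be small and let $r$ be large.
If $|A|\leq r^{D-\eta}/(2\Lambda)$, then for a.e.\ $x$,
$$J(x,A^c)\geq T_-(r)-\Lambda r^{-d-\alpha}|A|\geq\frac12r^{-\beta-\eta}.$$
Thus Assumption \ref{assum:nd} holds.
By \eqref{eq:escape}, $v_*(\lambda)\geq c\lambda^{-(D-\eta)/(\beta+\eta)}$ for small $\lambda$.
Since $\eta$ is arbitrary, Theorem \ref{thm:ex} and \eqref{eq:power} give the result.
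\end{proof}

We say that $q_S$ is {\it sharp} if \eqref{eq:LE} is solvable exactly for $q>q_S$.

\begin{cor}\label{cor:sharp}
Let $\alpha<d$.
\begin{enumerate}
\item[{\rm (1)}] If $T_-(r)=r^{-\alpha+o(1)}$, then $q_S$ is sharp.
\item[{\rm (2)}] If $T_+(r)=r^{-\alpha+o(1)}$ fails,
then there exists $q_1>q_S$ such that \eqref{eq:LE} is not solvable for $q\leq q_1$.
\end{enumerate}
In particular, if $T_+(r)\leq r^{o(1)}T_-(r)$,
then $q_S$ is sharp if and only if $T_+(r)=r^{-\alpha+o(1)}$.
\end{cor}

\begin{proof}
Assertion (1) follows from Corollary \ref{cor:H} and Lemma \ref{lem:tail} with $\beta=\alpha$.
In case (2), there are $\eta>0$ and $r_n\to\infty$ with $T_+(r_n)\leq r_n^{-\alpha-\eta}$.
For $R_n=r_n^{1+\eta/p}$, \eqref{eq:KL} gives
$$H(R_n)\leq CR_n^{-p}r_n^{p-\alpha}+T_+(r_n)\leq CR_n^{-\beta},
\quad \beta=\frac{\alpha+\eta}{1+\eta/p}.$$
Since $\alpha<p$, we have $\beta>\alpha$. Corollary \ref{cor:H} completes the proof.
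\end{proof}

\begin{rem}\label{rem:class}\rm
Put $s=\alpha/p$.
In \cite[Definition 2.3]{KL26b}, solutions are required to lie in
$W^{s,p}_{\rm loc}\cap L^q_{\rm loc}$
and to satisfy $\int u^{p-1}(1+|x|)^{-d-\alpha}\,\dd x<\infty$.
Under \eqref{eq:KL} we have $W^{s,p}(\R^d)\subset\F$, so these are solutions in our sense.
Hence all our nonexistence results apply to them.

The solutions that we construct are bounded and have finite energy.
They belong to the class of \cite{KL26b}
if $K(x,y)\geq c|x-y|^{-d-\alpha}$ for small $|x-y|$.
By Remark \ref{rem:Lip}, they can also be chosen in that class
whenever $K$ is translation invariant.
For the remaining kernels we do not claim $W^{s,p}_{\rm loc}$ regularity,
which the energy need not control.
\end{rem}

\subsubsection{Exponents compatible with a given tail}

The next result describes exactly how much a heavy tail says about the critical exponent.

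\begin{cor}\label{cor:range}
Let $\alpha\leq\beta<p$.
\begin{enumerate}
\item[{\rm (1)}] If $T_\pm(r)=r^{-\beta+o(1)}$,
then \eqref{eq:LE} is not solvable for $q<q_\beta(d)$
and is solvable for $q>q_\beta(d+\alpha-\beta)$.
\item[{\rm (2)}] For every $q_*\in[q_\beta(d),q_\beta(d+\alpha-\beta)]$,
there is a kernel satisfying \eqref{eq:KL} and $T_\pm(r)\asymp r^{-\beta}$ for $r\geq1$,
such that \eqref{eq:LE} is solvable if and only if $q>q_*$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Fubini's theorem,
\begin{equation}\label{eq:HT}
H(r)\leq pr^{-p}\int_0^rt^{p-1}T_+(t)\,\dd t.
\end{equation}
Hence $H(r)\leq r^{-\beta+o(1)}$.
The assertion follows from Corollary \ref{cor:H}, applied with exponents below $\beta$,
and from Lemma \ref{lem:tail}.

(2) Choose $D>0$ with $d+\alpha-\beta\leq D\leq d$ and $q_\beta(D)=q_*$.
We divide $\R^d$ into sets which have dimension $D$ at large scales.
Each $x\in\R^d$ lies in a unique cube $n+[-1/2,1/2)^d$ with $n\in\Z^d$.
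The point $n$ has a unique finite expansion
$n=\sum_{j\geq0}3^ja_j(x)$ with $a_j(x)\in\{-1,0,1\}^d$.
Let $P$ be the set of nonnegative integers
such that $P\cap[0,j)$ has $\lfloor jD/d\rfloor$ elements for every integer $j\geq0$.
Write $x\sim y$ if $a_j(x)=a_j(y)$ for all $j\notin P$, and let $[x]$ be the class of $x$.

Fixing the digits of index at least $j$ divides $\R^d$ into cubes of side $3^j$.
A class meets such a cube either not at all,
or in a set of measure $3^{d\lfloor jD/d\rfloor}\asymp3^{jD}$.
Consequently,
\begin{equation}\label{eq:class}
|\{y\in[x] : |x-y|\leq r\}|\asymp r^D, \quad x\in\R^d,\ r\geq1.
\end{equation}
Now let
$$K(x,y)=(1+|x-y|)^{-D-\beta}\one_{\{x\sim y\}}.$$
It satisfies \eqref{eq:KL}, because $D+\beta\geq d+\alpha$.
By \eqref{eq:class}, $T_\pm(r)\asymp r^{-\beta}$ for $r\geq1$.

Again by \eqref{eq:class}, $J(x,A^c)\geq cr^{-\beta}$ whenever $r\geq1$ and $|A|\leq cr^D$.
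Hence Assumption \ref{assum:nd} holds,
and $v_*(\lambda)\geq c\lambda^{-D/\beta}$ for small $\lambda$.
On the other hand, $J(x,\R^d)$ is bounded, so that $\F=L^p(\R^d)$.
Let $B=n+[-1/2,1/2)^d$ and $\phi=\one_{[n]}\chi_r$ with $r$ large.
Since there are no jumps between different classes,
\eqref{eq:HT} gives $\Gamma(\phi)\leq H(r)\leq Cr^{-\beta}$.
Also $|\{\phi>0\}|\leq Cr^D$.
Thus $v_B(\lambda)\leq C\lambda^{-D/\beta}$ for small $\lambda$.
By Theorems \ref{thm:non} and \ref{thm:ex} and \eqref{eq:power},
\eqref{eq:LE} is solvable if and only if $q>q_\beta(D)$.
\end{proof}

\section{Proof of Lemma \ref{lem:FK}}\label{sect:lem}

We choose a function which nearly minimizes
the size of its support times a power of its Rayleigh quotient.
Its support must overlap substantially with many of its translates,
for otherwise a product of two translates would do better.
This overlap produces a large set of frequencies on which $\psi$ is small.

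\subsection{Overlap of translates}

For a nonnegative Borel function $\phi$, let
$$Q(\phi)=\int\|\phi(\cdot+z)-\phi\|_p^p\,\nu(\dd z), \quad m(\phi)=|\{\phi>0\}|.$$
Let ${\mathcal C}$ be the set of such $\phi$ with
$0<\|\phi\|_p<\infty$, $Q(\phi)<\infty$ and $m(\phi)<\infty$.
Keeping in $Q(\phi)$ only the pairs $(x,z)$ with $\phi(x+z)=0$, we see from \eqref{eq:nu-nd} that
\begin{equation}\label{eq:small}
Q(\phi)\geq\kappa_0\|\phi\|_p^p \quad\text{if $m(\phi)\leq\kappa_0$.}
\end{equation}

Fix $N\geq1$ and $\lambda\in(0,1]$. Let $b=2^{-(p+1)N-1}$, and define
$$R(\phi)=1+\frac{Q(\phi)}{\lambda\|\phi\|_p^p}, \quad
\Theta=\inf_{\phi\in{\mathcal C}}\,(m(\phi)\vee b\kappa_0)\,R(\phi)^N.$$
Then $0<\Theta<\infty$.
Choose $\phi\in{\mathcal C}$ with $\|\phi\|_p=1$ such that $m=m(\phi)$ and $R=R(\phi)$ satisfy
\begin{equation}\label{eq:near}
(m\vee b\kappa_0)R^N\leq2\Theta.
\end{equation}
Let $A=\{\phi>0\}$ and $\phi_y(x)=\phi(x)\phi(x+y)$, so that $m(\phi_y)=|A\cap(A-y)|$.
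By Fubini's theorem, ${\mathsf P}(\dd y)=\|\phi_y\|_p^p\,\dd y$ is a probability measure.

\begin{lem}\label{lem:overlap}
If $m>\kappa_0$, then
$\displaystyle\int|A\cap(A-y)|\,{\mathsf P}(\dd y)\geq bm/2$.
\end{lem}

\begin{proof}
We first average the energy over $y$, following \cite{Li83}. We have
\begin{equation*}
\begin{split}
|\phi_y(x+z)-\phi_y(x)|^p
&\leq2^{p-1}\phi(x+z)^p|\phi(x+y+z)-\phi(x+y)|^p\\
&\quad+2^{p-1}\phi(x+y)^p|\phi(x+z)-\phi(x)|^p.
\end{split}
\end{equation*}
Integration with respect to $\dd y\,\dd x\,\nu(\dd z)$ gives
$\int Q(\phi_y)\,\dd y\leq2^pQ(\phi)$.
Hence $\phi_y\in{\mathcal C}$ for ${\mathsf P}$-a.e.\ $y$,
and $\int R(\phi_y)\,{\mathsf P}(\dd y)\leq2^pR$.

By Markov's inequality, $R(\phi_y)\leq2^{p+1}R$ with ${\mathsf P}$-probability at least $1/2$.
For such $y$, the definition of $\Theta$ and \eqref{eq:near} yield
$$m(\phi_y)\vee b\kappa_0\geq\frac{\Theta}{(2^{p+1}R)^N}\geq bm.$$
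Since $bm>b\kappa_0$, this means that $m(\phi_y)\geq bm$.
\end{proof}

\subsection{Large Fourier coefficients}

We write $\widehat f(\xi)=\int e^{-i\langle\xi,x\rangle}f(x)\,\dd x$.

\begin{proof}[Proof of Lemma {\rm \ref{lem:FK}}]
We claim that
\begin{equation}\label{eq:claim}
\Theta\geq c/V_N(\lambda)
\end{equation}
with $c$ independent of $\lambda\in(0,1]$.
Let $C_1=(4p/\sqrt b)^p$ and $c_1=\kappa_0\wedge(\kappa_1/C_1)$.

Suppose first that $R\lambda\geq c_1$.
Then $2\Theta\geq b\kappa_0(c_1/\lambda)^N$ by \eqref{eq:near}.
Since $V_N(\lambda)\geq\lambda^NV(1)$, \eqref{eq:claim} follows.

Suppose next that $R\lambda<c_1$.
Then $Q(\phi)<\kappa_0$, so $m>\kappa_0$ by \eqref{eq:small}.
Let $F=\phi^p$, which is a probability density.
The characteristic function of ${\mathsf P}$ is $|\widehat F|^2$, and
$$|A\cap(A-y)|=(2\pi)^{-d}\int|\widehat{\one_A}(\xi)|^2e^{i\langle\xi,y\rangle}\,\dd\xi.$$
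Hence Lemma \ref{lem:overlap} reads
$$(2\pi)^{-d}\int|\widehat{\one_A}|^2|\widehat F|^2\,\dd\xi\geq\frac{bm}2.$$
Let $\Sigma=\{|\widehat F|^2\geq b/4\}$.
By Plancherel's theorem, the complement of $\Sigma$ contributes at most $bm/4$
to the left hand side.
On $\Sigma$ the integrand is at most $m^2$. Therefore
\begin{equation}\label{eq:Sigma}
|\Sigma|\geq\frac{(2\pi)^db}{4m}.
\end{equation}

By H\"older's inequality, for all $\xi$ and $z$,
\begin{equation*}
\begin{split}
|1-e^{i\langle\xi,z\rangle}|\,|\widehat F(\xi)|
&\leq\|F(\cdot+z)-F\|_1\\
&\leq p\int\left(\phi(x+z)^{p-1}+\phi(x)^{p-1}\right)|\phi(x+z)-\phi(x)|\,\dd x\\
&\leq2p\|\phi(\cdot+z)-\phi\|_p.
\end{split}
\end{equation*}
We raise this to the power $p$ and integrate with respect to $\nu$.
For $\xi\in\Sigma$ we obtain
$$\psi(\xi)\leq C_1Q(\phi)\leq C_1R\lambda<\kappa_1,$$
and then $|\xi|<1$ by \eqref{eq:psi-low}.
Thus $V(C_1R\lambda)\geq|\Sigma|$.
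By \eqref{eq:Sigma} and \eqref{eq:near},
$$V_N(\lambda)\geq(C_1R)^{-N}|\Sigma|\geq\frac{c}{mR^N}\geq\frac{c}{2\Theta}.$$
This proves \eqref{eq:claim}.

Finally, let $\varphi\in\F\setminus\{0\}$ satisfy
$\E(\varphi)\leq\lambda\|\varphi\|_p^p$ and $|\{\varphi\ne0\}|<\infty$.
By \eqref{eq:lower}, $Q(|\varphi|)\leq2C_0\lambda\|\varphi\|_p^p$.
Hence $|\varphi|\in{\mathcal C}$ and $R(|\varphi|)\leq1+2C_0$.
If $2C_0\lambda<\kappa_0$, then $m(|\varphi|)>\kappa_0$ by \eqref{eq:small}, and so
$$|\{\varphi\ne0\}|\geq(1+2C_0)^{-N}\Theta.$$
Together with \eqref{eq:claim}, this gives the lemma.
\end{proof}

\appendix
\section{The range $q\leq p-1$}

For the kernels \eqref{eq:KL}, the next theorem is \cite[Theorem 4.2]{KL26b}.
The iteration used there relies on the polynomial decay of $H$.
We give a direct argument under Assumption \ref{assum:basic} alone.
As in \cite{MP01,KL26b}, the test function contains a negative power of the solution.

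\begin{thm}\label{thm:sub}
If $0<q\leq p-1$, then every solution of \eqref{eq:LE} vanishes a.e.
\end{thm}

\begin{proof}
Suppose that $u$ is a nontrivial solution, and choose $M$ with $|\{0<u<M\}|>0$.
For $r\geq1$ and $\eta,\delta>0$, let
$$\omega(x)=e^{-(p-1)|x|/r}, \quad
f=\frac{\omega\,(M-u)_+}{(u+\eta)^{p-1}}, \quad \phi=(f-\delta)_+.$$
The function $\phi$ is bounded, has compact support,
and is a Lipschitz function of $(\omega,u)$. Hence $\phi\in\T$.

Only pairs with $u(x)>u(y)$ and $f(x)>f(y)$ contribute positively
to the second integral in \eqref{eq:form}.
For such a pair, put $t=|x-y|/r$. Then
$$f(x)>f(y)\geq f(x)\,e^{-(p-1)t}\left(\frac{u(x)+\eta}{u(y)+\eta}\right)^{p-1}.$$
It follows that $u(y)+\eta\geq e^{-t}(u(x)+\eta)$ and $f(y)\geq e^{-(p-1)t}f(x)$.
Therefore
$$u(x)-u(y)\leq(1\wedge t)(u(x)+\eta), \quad
\phi(x)-\phi(y)\leq f(x)-f(y)\leq p(1\wedge t)f(x).$$
We also have $u(x)>0$ for these pairs. By Lemma \ref{lem:testfn},
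$$\int u^q\phi\,\dd x\leq\E(u,\phi)\leq pH(r)\int_{\{u>0\}}\omega\,(M-u)_+\,\dd x.$$
The last integral is positive and finite.
Let $\delta\to0$ and then $\eta\to0$.
The left hand side increases to $\int_{\{u>0\}}u^{q-p+1}\omega\,(M-u)_+\,\dd x$,
and $u^{q-p+1}\geq M^{q-p+1}$ on $\{0<u<M\}$.
Thus $M^{q-p+1}\leq pH(r)$ for every $r\geq1$.
This contradicts Assumption \ref{assum:basic}.
\end{proof}

\end{document}
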